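# Principal values for measures of zero density: arbitrary measures, and an exact Hausdorff measure law on Cantor sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cufí, Donaire, Mattila and Verdera proved that the Cauchy integral of a corner Cantor measure of zero linear density has principal values on a subset of the Cantor set of dimension at least 1. We prove this for every compactly supported planar measure whose linear density vanishes everywhere, and we give a sharp refinement for general Hausdorff measures. The same results hold for real antisymmetric Calderón–Zygmund kernels in $\mathbb R^d$. On Cantor sets we treat all odd homogeneous vector kernels that are Lipschitz on the sphere, including the open case $(z+\bar z)/z^2$. When the set of principal values is null for the Cantor measure, we determine its Hausdorff measure for every gauge function.

## 1. Introduction

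Fix $0<\alpha<d$. Let $\mu$ be a nonzero finite positive Borel measure on $\mathbb R^d$ with compact support $W$. For a kernel $k$ put
$$T_r\mu(x)=\int_{|x-y|>r}k(x,y)\,d\mu(y),\qquad E=\{x\in W:\ \lim_{r\to0}T_r\mu(x)\text{ exists}\}.$$
Let $E_w\subset E$ be the set where the limit equals $w$. A *gauge* is a continuous nondecreasing function $h$ with $h(0)=0$ and $h(r)>0$ for $r>0$. Its Hausdorff measure is $\mathcal H^h$.

The *Cantor measures* are defined as follows. Let $\lambda_*=2^{-d/\alpha}\le\lambda_n\le\lambda<1/2$. Start from $[0,1]^d$, and at step $n$ replace each cube by its $2^d$ corner cubes of side $s_n=\lambda_1\cdots\lambda_n$. Let $K$ be the limit set, and let $\mu$ give mass $2^{-dn}$ to each cube of generation $n$. Put
$$a_n=2^{-dn}s_n^{-\alpha},\qquad V_n=\sum_{j=0}^n a_j^2 .$$
Then $a_0=1$ and $2^{-d}a_n\le a_{n+1}\le a_n$.

### Known results

For measures of zero density, Mattila and Verdera [MV] proved that principal values exist $\mu$-a.e. if the singular integral is bounded on $L^2(\mu)$. See [JM] for extensions.

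Without boundedness, $\mu(E)$ can vanish. For the Cauchy kernel and planar Cantor measures with $a_n\to0$, Cufí, Ponce and Verdera [CPV] showed that $\mu(E)=0$ when $\sum a_n^2=\infty$, although $E\neq\emptyset$.

The best result I know in this regime is that of Cufí, Donaire, Mattila and Verdera [CDMV]: *for a Cantor measure with $a_n\to0$, and the Cauchy kernel or the Riesz kernel $x/|x|^{1+\alpha}$, one has $\dim E\ge\alpha$.* Their proof uses the symmetries of both the Cantor set and the kernel. They leave the kernel $(z+\bar z)/z^2$ open. They also ask for a direct argument relating $\sum a_n^2$ to almost everywhere divergence.

### New results

A Borel kernel defined for $x\ne y$ in $W$ is *standard* if $k(x,y)=-k(y,x)$ and, for some $0<\gamma\le1$,
$$|k(x,y)|\le \frac{C}{|x-y|^{\alpha}},\qquad |k(x,y)-k(x',y)|\le \frac{C|x-x'|^\gamma}{|x-y|^{\alpha+\gamma}}\quad\text{if }|x-x'|\le\tfrac12|x-y| .$$

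**Theorem A (arbitrary measures).** Assume one of the following:

- (C) $d=2$, $\alpha=1$ and $k(x,y)=1/(x-y)$ is the Cauchy kernel;
- (R) $k$ is a real-valued standard kernel.

(a) If $\mu(B(x,r))/r^\alpha\to0$ as $r\to0$ for every $x\in W$, then $\dim E\ge\alpha$. It is enough that the upper density $\limsup_{r\to0}\mu(B(x,r))/r^\alpha$ be finite everywhere and vanish outside a set of dimension less than $\alpha$.

(b) Suppose that
$$\mu(B(x,r))\le\theta(r)r^\alpha\qquad(x\in\mathbb R^d,\ 0<r\le1),\tag{1}$$
where $\theta$ is nondecreasing and $\theta(0+)=0$. Put $V(r)=1+\int_r^1\theta(t)^2\,dt/t$. If a gauge $h$ satisfies
$$\lim_{r\to0}\ \frac1{V(r)}\log\frac{h(r)}{r^\alpha\theta(r)}=+\infty,\tag{2}$$
then $E$ has non-$\sigma$-finite $\mathcal H^h$ measure.

In both parts, if $\mu(E)=0$, the conclusion holds for every $E_w$, with $w\in\mathbb C$ in case (C) and $w\in\mathbb R$ in case (R).

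No symmetry, separation or doubling is assumed.

**Theorem B (exact law on Cantor sets).** Let $k(x,y)=k(x-y)$, where $k:\mathbb R^d\setminus\{0\}\to\mathbb R^m$ is odd, positively homogeneous of degree $-\alpha$, and Lipschitz on the unit sphere. There is a subspace $H\subset\mathbb R^m$, depending only on $k$, such that the following holds for every Cantor measure with $a_n\to0$.

(a) If $H=\{0\}$, then $E=K$. If $\sum a_n^2<\infty$, then $\mu(E)=1$.

(b) If $H\ne\{0\}$ and $\sum a_n^2=\infty$, then $\mu(E)=0$. For every gauge $h$, the set $E$ has non-$\sigma$-finite $\mathcal H^h$ measure if
$$\lim_{n\to\infty}\frac{\log\big(2^{dn}h(s_n)\big)}{V_n}=+\infty,\tag{3}$$
and $\mathcal H^h(E)=0$ otherwise. If $H=\mathbb R^m$, the same holds for every $E_w$.

(c) $H$ is the whole target space for the Cauchy kernel, the Riesz kernels and $(z+\bar z)/z^2$.

In all cases $\dim E\ge\alpha$.

Thus, in the setting of [CDMV],
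$$\mathcal H^\alpha(E)>0\iff \sum_{j\le n}a_j^2=o\Big(\log\frac1{a_n}\Big).$$
For Cantor measures one can take $\theta(r)=Ca_n$ on $(s_{n+1},s_n]$, and then (2) is equivalent to (3). So condition (2) is sharp.

For example, by Theorem A(b), the Cauchy integral of any measure with $\mu(B(x,r))=o\big(r/\sqrt{\log(1/r)}\big)$, uniformly in $x$, has principal values on a subset of its support of non-$\sigma$-finite length. By Theorem B with $a_n\asymp n^{-1/2}$, this set can have length zero if $o$ is replaced by $O$.

Section 5 shows that Theorem A(a) fails if the density vanishes only $\mu$-a.e., and that it fails for general $\mathbb R^2$-valued standard kernels. I do not settle the case of arbitrary measures and vector Riesz kernels other than the Cauchy kernel.

### Methods and credit

The martingale $S$ of Section 3 is that of [CDMV], transferred to the David–Mattila lattice. Martingale differences on this lattice also appear in [CMT]. Building large exceptional sets by repeated stopping goes back to Hungerford [H] and Makarov [M]; see also [DLN]. Martingale upper bounds for Hausdorff measures in related problems appear in [M] and [KS]. Section 4 uses a weighted form of Gordin's decomposition [G].

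The main new point is that, for the Cauchy kernel and any measure of linear growth, $S^2$ is also a martingale up to a small error. This replaces symmetry. It rests on the classical three-term identity behind the quadratic relation for Cauchy transforms (see, for instance, [MPV]).

Implicit constants may depend on the kernel and the measure, but not on cubes or scales. We use the mass distribution principle in its usual form and in the following form. If a finite measure $\nu$ satisfies $\nu(X)=o(h(\operatorname{diam}X))$ uniformly as $\operatorname{diam}X\to0$, then $\nu$ vanishes on sets of $\sigma$-finite $\mathcal H^h$ measure.

## 2. Steering a martingale

Let $\Omega$ be the compact space of infinite paths in a rooted tree in which each node has a finite nonzero number of children. We identify a node with the set of paths through it. The generations define a filtration. Let $P$ be a probability on $\Omega$ that is positive on every node. Write $P_Q$ and $\mathbb E_Q$ for conditioning on a node $Q$.

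Let $(S_n)$ be a martingale with values in a finite-dimensional Euclidean space $H$. Let $(\varepsilon_n)$ be a uniformly bounded, nonnegative, adapted sequence. Assume:

- **(M1)** $|S_{n+1}-S_n|\le\varepsilon_n$.
- **(M2)** There is $\kappa\in(0,1]$ with the following property. Let $Q$ be a node of generation $n$ and $\tau\ge n$ a bounded stopping time. If $\varepsilon_j\le\eta$ on $Q$ for $n\le j<\tau$, then for every unit vector $e\in H$,
$$\mathbb E_Q\langle S_\tau-S_n,e\rangle^2\ge\kappa\,\mathbb E_Q|S_\tau-S_n|^2-\eta^2 .$$
- **(M3)** $(S_n)$ diverges almost surely.

**Proposition 1.** Let $w:\Omega\to H$ be continuous and let $\beta>0$. Let $\Phi:[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(v)/v\to\infty$ as $v\to\infty$. Then there are a probability $\nu$ on $\Omega$ and a constant $C$ such that:

(i) for every node $Q$ of generation $n$,
$$\nu(Q)\le C\,P(Q)\exp\min\Big\{\beta n,\ \Phi\Big(\sum_{j<n}\varepsilon_j^2\Big)\Big\};$$

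(ii) for $\nu$-a.e. $\xi$, if $\varepsilon_n(\xi)\to0$ then $S_n(\xi)\to w(\xi)$.

*Proof.* Put $q=\kappa/64$ and $c=q^3$. Fix $M\ge2/\sqrt\kappa$ with $cM^2\beta\ge2\log(1/c)$, and an integer $L\ge 8/c$.

**Step 1: one move.** For a node $Q$ of generation $n$ and $\delta>0$, define on $Q$
$$\tau=\tau(Q,\delta)=\min\{j\ge n:\ |S_j-S_n|\ge\delta\ \text{ or }\ \varepsilon_j>\delta/M\}.$$
By (M1), $|S_j-S_n|\le2\delta$ for $n\le j\le\tau$. The stopped martingale therefore converges a.s., so $\tau<\infty$ a.s. by (M3). Let
$$J(Q,\delta)=Q\cap\{\tau<\infty,\ \varepsilon_\tau>\delta/M\}.$$
Call $\delta$ *admissible* for $Q$ if $P_Q(J(Q,\delta))\le1/2$. Every $\delta\ge M\sup_j\|\varepsilon_j\|_\infty$ is admissible.

We claim that for admissible $\delta$ and every unit vector $e$, the event
$$G(Q,\delta,e)=Q\cap\Big\{\tau<\infty,\ \ \langle S_\tau-S_n,e\rangle\ge c\delta,\ \ \sum_{n\le j<\tau}\varepsilon_j^2\ge c\delta^2\Big\}$$
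has $P_Q$-probability at least $c$.

Let $Y=\langle S_\tau-S_n,e\rangle/\delta$. Then $|Y|\le2$ and $\mathbb E_QY=0$. Apply (M2) to $\tau\wedge N$ and let $N\to\infty$. This gives $\mathbb E_QY^2\ge\kappa/2-M^{-2}\ge\kappa/4$. Hence $\mathbb E_QY^+=\frac12\mathbb E_Q|Y|\ge4q$, and so $P_Q(Y\ge2q)\ge q$.

Let $\sigma$ be the first $j\ge n$ with $\sum_{i=n}^j\varepsilon_i^2\ge c\delta^2$. By orthogonality of increments, $\mathbb E_Q|S_{\sigma\wedge\tau}-S_n|^2\le c\delta^2$. Chebyshev's inequality gives $P_Q(Y\ge2q,\ \sigma\ge\tau)\le q/4$. Thus $P_Q(Y\ge2q,\ \sigma<\tau)\ge3q/4$, which proves the claim.

**Step 2: the measure.** For each fixed $\rho>0$ we have $\Phi(c\rho^2i/2)/i\to\infty$ as $i\to\infty$. So we can choose a nonincreasing sequence $\rho_i\to0$ of integer powers of 2, decreasing so slowly that
$$\sum_i\rho_i=\infty,\qquad \Phi(c\rho_i^2\,i/2)\ge i\log(1/c)\quad\text{for all large }i.\tag{4}$$

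We construct random nodes $Q_0=\Omega\supset Q_1\supset\cdots$, of generations $n_0\le n_1\le\cdots$. At move $i$, let $\delta_i$ be the least power of 2 that is at least $\rho_i$ and is admissible for $Q_i$. Call the move *raised* if $\delta_i>\rho_i$. In that case $\delta_i/2$ is not admissible.

For each value $\delta$ separately, count the raised moves with $\delta_i=\delta$, and call every $L$-th one a *probe*. All other moves are *steering moves*. Define an event $G_i\subset Q_i$ as follows.

- At a probe, $G_i=J(Q_i,\delta_i/2)$.
- At a steering move, $G_i=G(Q_i,\delta_i,e_i)$. Here $e_i$ is the direction of $w(\xi_{Q_i})-S_{n_i}$, where $\xi_Q$ is a fixed path through $Q$. If this vector is zero, $e_i$ is a fixed unit vector.

In both cases $P(G_i)\ge cP(Q_i)$, and $G_i$ is a disjoint union of nodes at which the relevant stopping time stops. Choose $Q_{i+1}$ among these nodes, with probability $P(Q_{i+1})/P(G_i)$. A probe may give $Q_{i+1}=Q_i$.

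At least half of the first $i$ moves are steering moves. During a steering move with parameter $\delta$, each $\varepsilon_j$ is at most $\delta/M$, while $\sum\varepsilon_j^2\ge c\delta^2$. So such a move lasts at least $cM^2$ generations. Therefore
$$n_i\ge cM^2i/2,\qquad \sum_{j<n_i}\varepsilon_j^2\ge c\rho_i^2\,i/2.\tag{5}$$
In particular the nodes $Q_i$ shrink to a random path. Let $\nu$ be its law.

Let $Q$ be a node of generation $n$ with $\nu(Q)>0$. Since we use stopping times, $Q$ determines the part $Q_0,\dots,Q_i$ of the construction with generations at most $n$. Hence
$$\nu(Q)=\prod_{l<i}\frac{P(Q_{l+1})}{P(G_l)}\cdot\frac{P(Q\cap G_i)}{P(G_i)}\le c^{-i-1}P(Q).$$
Together with (4), (5) and the choice of $M$, this proves (i).

**Step 3: convergence.** Let $\xi$ be a path produced by the construction, with $\varepsilon_n(\xi)\to0$.

First, $\delta_i\to0$. Otherwise, since the $\delta_i$ are bounded powers of 2, some value $\delta$ occurs infinitely often. All late moves with this value are raised, so infinitely many are probes. Each of these ends with $\varepsilon_{n_{i+1}}>\delta/(2M)$, a contradiction.

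Next, let $I$ be a finite interval of indices. If $N$ moves in $I$ have a given value $\delta$, at most $N/L+1$ of them are probes. Summing over the values gives
$$\sum_{i\in I,\ i\text{ a probe}}\delta_i\le\frac1L\sum_{i\in I}\delta_i+2\max_{i\in I}\delta_i.\tag{6}$$

Put $z_i=S_{n_i}(\xi)-w(\xi)$ and $\Delta_i=z_{i+1}-z_i$, and fix $\eta>0$. Suppose that $i$ is large and $|z_i|\ge\eta$. At a steering move, continuity of $w$ gives $\big|e_i+z_i/|z_i|\big|\le c/8$. Therefore
$$|z_{i+1}|\le|z_i|+\Big\langle\Delta_i,\frac{z_i}{|z_i|}\Big\rangle+\frac{|\Delta_i|^2}{2|z_i|}\le|z_i|-\frac{3c}4\delta_i+\frac{2\delta_i^2}\eta\le|z_i|-\frac c2\delta_i .$$
At a probe, $|z_{i+1}|\le|z_i|+\delta_i$. By (6), if $i$ is large and $|z_l|\ge\eta$ for all $i\le l<j$, then
$$|z_j|\le|z_i|-\frac c4\sum_{i\le l<j}\delta_l+4\sup_{l\ge i}\delta_l .$$
Since $\sum\delta_l=\infty$, we have $|z_i|<\eta$ infinitely often. Applying the same inequality to each excursion above $\eta$, and using $\Delta_i\to0$, gives $\limsup|z_i|\le\eta$. Thus $z_i\to0$.

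Finally, $|S_j-S_{n_i}|\le2\delta_i$ for $n_i\le j\le n_{i+1}$. This proves (ii). ∎

## 3. Arbitrary measures

In Sections 3.1 and 3.2 we assume (1) with a nondecreasing $\theta$, which need not tend to 0.

### 3.1. The David–Mattila lattice

We use [DM, Theorem 3.2], in the form stated in [AT, Lemma 2.1]. There are constants $C_0>1$ and $A>5000C_0$, and nested finite Borel partitions $\mathcal D_n$ ($n\ge0$) of $W$ into "cubes", with the following properties. For $Q\in\mathcal D_n$ write $\ell(Q)=A^{-n}$, and for $X\subset W$ write $X^c=W\setminus X$.

**(D1)** Each cube has a ball $B(Q)=B(z_Q,r(Q))$ with $z_Q\in W$, $\ell(Q)\le r(Q)\le C_0\ell(Q)$ and $W\cap B(Q)\subset Q\subset28B(Q)$. The balls $5B(Q)$, $Q\in\mathcal D_n$, are disjoint.

Put $B_Q=100B(Q)$. Then $B_R\subset B_Q$ when $R$ is a child of $Q$.

**(D2)** For $l\ge0$, let $N_l(Q)$ consist of the points of $Q$ at distance less than $A^{-l}\ell(Q)$ from $Q^c$, and the points of $Q^c$ at distance less than $A^{-l}\ell(Q)$ from $Q$. Then $\mu(N_l(Q))\le4^{-l}\mu(B_Q)$.

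**(D3)** Call $R$ *doubling* if $\mu(B_R)\le C_0\mu(B(R))$. If $R$ is a non-doubling child of $Q$, then $\mu(B_R)\le A^{-d-1}\mu(B_Q)$.

In the cited statement $C_0$ and $A$ are free parameters. The factor in (D2) is $(C^{-1}C_0^{-3d-1}A)^{-l}$, and non-doubling cubes satisfy $\mu(B_R)\le C_0^{-j}\mu(100^jB_R)$ whenever $j\ge1$ and $100^j\le C_0$. Taking $C_0=100^j$ and $A=C_0^{3d+2}$, with $j$ large, gives (D2) and (D3).

### 3.2. Two martingales

In case (C) take $\gamma=1$. Define
$$p(Q)=\int\frac{\ell(Q)^\gamma\,d\mu(y)}{(\ell(Q)+|y-z_Q|)^{\alpha+\gamma}},\qquad b(Q)=p(Q)+\sum_{l\ge0}2^{-l}\min\{\theta(\ell(Q)),\,A^{l\alpha}p(Q)\}.$$
Note that $\mu(B_Q)/\ell(Q)^\alpha\lesssim p(Q)$. For $x\notin X$ put $f_X(x)=\int_Xk(x,y)\,d\mu(y)$, and set
$$S_Q=\frac1{\mu(Q)}\int_Qf_{Q^c}\,d\mu .$$
A family $(S_Q)$ is a *martingale* if $\mu(Q)S_Q=\sum_R\mu(R)S_R$, the sum being over the children of $Q$.

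**Lemma 2.**

(i) $(S_Q)$ is a well-defined martingale. If $R$ is a child of $Q$, then $b(R)\lesssim b(Q)$ and $|S_R-S_Q|\lesssim b(Q)$.

(ii) If $x\in\overline Q$ and $\ell(Q)/A\le r\le\ell(Q)$, then $|S_Q-T_r\mu(x)|\lesssim b(Q)$.

(iii) In case (C) there is a martingale $(U_Q)$ with $|U_Q-S_Q^2|\lesssim b(Q)^2$.

*Proof.* **Boundary estimate.** Let
$$u_Q(x)=\int_{B_Q\setminus Q}\frac{d\mu(y)}{|x-y|^{\alpha}}\quad(x\in Q),\qquad u_Q(x)=\int_{Q}\frac{d\mu(y)}{|x-y|^{\alpha}}\quad(x\in B_Q\cap Q^c).$$
The region $|x-y|\ge\ell(Q)$ contributes $\lesssim p(Q)$. The region $A^{-l-1}\le|x-y|/\ell(Q)<A^{-l}$ contributes nothing unless $x\in N_l(Q)$, and then it contributes $\lesssim\min\{\theta(\ell(Q)),A^{l\alpha}p(Q)\}$. By (D2) and Minkowski's inequality,
$$\int_{B_Q}u_Q^2\,d\mu\lesssim b(Q)^2\mu(B_Q).\tag{7}$$
So the integral defining $S_Q$ converges absolutely. The martingale property follows from antisymmetry, since the interactions between distinct children cancel.

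Put $t_Q=\int_{W\setminus B_Q}k(z_Q,y)\,d\mu(y)$. The kernel estimates give
$$|T_r\mu(x)-t_Q|\lesssim p(Q)\tag{8}$$
for $x$ and $r$ as in (ii). They also give $|f_{Q^c}-t_Q|\lesssim p(Q)+u_Q$ on $Q$. Hence
$$\int_Q|f_{Q^c}-t_Q|^2\,d\mu\lesssim b(Q)^2\mu(B_Q).\tag{9}$$
In case (C) we also have
$$\int_{Q^c}|f_Q|^2\,d\mu\lesssim b(Q)^2\mu(B_Q).\tag{10}$$
Indeed, (7) covers the part inside $B_Q$. The part outside is $\lesssim\mu(Q)^2p(Q)/\ell(Q)\lesssim\mu(Q)p(Q)^2$.

**Replacing $\mu(B_Q)$ by $\mu(Q)$.** Call $R$ *accessible* from $Q$ if there is a chain of successive children $Q=R_0,R_1,\dots,R_j=R$, with $j\ge1$, in which $R_1,\dots,R_{j-1}$ are non-doubling. Every child of $Q$ is accessible.

For such a chain, (D3) gives $\mu(B_{R_i})\le A^{-(d+1)(i-1)}\mu(B_Q)$ for $1\le i\le j$. Splitting into the sets $B_{R_i}\setminus B_{R_{i+1}}$, we get
$$\frac{\mu(B_R)}{\ell(R)^\alpha}+\int_{B_Q\setminus B_R}\frac{d\mu(y)}{|y-z_R|^\alpha}\lesssim\sum_{i=0}^j\frac{\mu(B_{R_i})}{\ell(R_i)^\alpha}\lesssim p(Q).$$
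Comparing $z_R$ with $z_Q$ in the integrals over $W\setminus B_Q$, we conclude that, uniformly in $j$,
$$p(R)\lesssim p(Q),\qquad b(R)\lesssim b(Q),\qquad|t_R-t_Q|\lesssim p(Q).\tag{11}$$

Every cube $Q$ has a finite partition $\mathcal R$ into accessible cubes such that
$$\sum_{R\in\mathcal R}\mu(B_R)\le2C_0\,\mu(Q).\tag{12}$$
To see this, descend from $Q$ and stop at the first doubling proper descendant, or after $N$ generations if there is none by then. The doubling cubes contribute at most $C_0\mu(Q)$. There are $\lesssim A^{dN}$ other cubes by (D1), and each has $\mu(B_R)\le A^{-(d+1)N}\mu(B_Q)$. Since $\mu(Q)>0$, (12) holds for large $N$.

By (9) and (11), $\int_R|f_{R^c}-t_Q|^2d\mu\lesssim b(Q)^2\mu(B_R)$ for $R\in\mathcal R$. The martingale property, Cauchy–Schwarz and (12) now give
$$|S_Q-t_Q|\le\frac1{\mu(Q)}\sum_{R\in\mathcal R}\int_R|f_{R^c}-t_Q|\,d\mu\lesssim b(Q).\tag{13}$$
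Parts (i) and (ii) follow from (8), (11) and (13).

**The square.** Assume (C). For finite unions of cubes $X,Y,Z$ with $X\cap(Y\cup Z)=\emptyset$, put
$$[X;Y,Z]=\int_Xf_Yf_Z\,d\mu .$$
By (7), this is an absolutely convergent triple integral. If $X,Y,Z$ are pairwise disjoint, the identity
$$\frac1{(x-y)(x-z)}+\frac1{(y-x)(y-z)}+\frac1{(z-x)(z-y)}=0$$
gives $[X;Y,Z]+[Y;X,Z]+[Z;X,Y]=0$. Define
$$\Lambda(X)=[X;X^c,X^c]-[X^c;X,X].$$
For disjoint $X,Y$ and $Z=(X\cup Y)^c$, expansion gives
$$\begin{aligned}\Lambda(X)&=[X;Y,Y]+2[X;Y,Z]+[X;Z,Z]-[Y;X,X]-[Z;X,X],\\ \Lambda(Y)&=[Y;X,X]+2[Y;X,Z]+[Y;Z,Z]-[X;Y,Y]-[Z;Y,Y],\\ \Lambda(X\cup Y)&=[X;Z,Z]+[Y;Z,Z]-[Z;X,X]-2[Z;X,Y]-[Z;Y,Y].\end{aligned}$$
Hence $\Lambda(X\cup Y)=\Lambda(X)+\Lambda(Y)$, and $U_Q=\Lambda(Q)/\mu(Q)$ is a martingale.

For $R\in\mathcal R$, estimates (9)–(11) give
$$\mu(R)\big(U_R-2t_QS_R+t_Q^2\big)=\int_R(f_{R^c}-t_Q)^2\,d\mu-\int_{R^c}f_R^2\,d\mu=O\big(b(Q)^2\mu(B_R)\big).$$
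Summing and using (12), we get $|U_Q-2t_QS_Q+t_Q^2|\lesssim b(Q)^2$. Subtract $(S_Q-t_Q)^2$ and use (13). This proves (iii). ∎

Fix a cube $Q^0$. Let $\Omega$ be the path space of its tree of descendants, with $P(Q)=\mu(Q)/\mu(Q^0)$. Let $\pi(\xi)$ be the point common to the closures of the cubes of a path $\xi$. The map $\pi$ is continuous and sends $P$ to the normalized restriction of $\mu$ to $Q^0$.

Along a path $(Q_n)$ put $S_n=S_{Q_n}$ and $\varepsilon_n=C_1b(Q_n)$, with $C_1$ large. Then (M1) holds. In case (R), (M2) is trivial with $\kappa=1$.

In case (C), put $U_n=U_{Q_n}$. For large $C_1$, Lemma 2 bounds both $|U_j-S_j^2|$ and $|U_{j+1}-S_{j+1}^2|$ by $\varepsilon_j^2$. In (M2) we may assume $\tau>n$ on $Q$, since otherwise $\tau=n$ on all of $Q$. Put $Z=S_\tau-S_n$. Optional stopping gives
$$|\mathbb E_QZ^2|=\big|\mathbb E_Q(S_\tau^2-U_\tau)-(S_n^2-U_n)\big|\le2\eta^2 .$$
Since $\langle Z,e\rangle^2=\frac12|Z|^2+\frac12\operatorname{Re}(\bar e^{\,2}Z^2)$, (M2) holds with $\kappa=1/2$.

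We record two more facts. For $Q\in\mathcal D_n$ and $x\in\overline Q$, decomposition into annuli gives
$$p(Q)\lesssim A^{-\gamma n}+\sum_{i=0}^nA^{-\gamma(n-i)}\,\frac{\mu(B(x,A^{-i}))}{A^{-i\alpha}}.\tag{14}$$
With dominated convergence in the definition of $b$, and Lemma 2(ii), this yields:

**(F1)** If the density of $\mu$ vanishes at $x=\pi(\xi)$, then $\varepsilon_n(\xi)\to0$. In that case $S_n(\xi)$ converges if and only if $T_r\mu(x)$ does, and the limits agree.

By (D1) and (1):

**(F2)** A set of diameter $r\in(A^{-n-1},A^{-n}]$ meets the closures of boundedly many cubes of $\mathcal D_n$. Each has measure $\lesssim\theta(r)r^\alpha$, since it can be covered by boundedly many balls of radius $r$.

### 3.3. Proof of Theorem A

**(a)** Since the upper density is finite everywhere, the closed sets
$$W_N=\{x\in W:\ \mu(B(x,r))\le Nr^\alpha\text{ for all }r>0\}$$
cover $W$. Here balls are open. It follows that $\mu$ vanishes on sets of dimension less than $\alpha$. So we are done if $\mu(E)>0$. It also follows that the set $Z$ of points of positive upper density is $\mu$-null.

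Assume $\mu(E)=0$ and fix $w$. By Baire's theorem there is an open ball $B$ with $\emptyset\ne W\cap B\subset W_N$ for some $N$. The measure $\mu'=\mu|_B$ satisfies (1) with constant $\theta$. Apply Section 3.2 to $\mu'$, choosing $Q^0$ with $\overline{Q^0}\subset B$.

On $\overline{Q^0}$ and for small $r$ we have $T_r\mu=T_r\mu'+v$, where $v(x)=\int_{W\setminus B}k(x,y)\,d\mu(y)$ is continuous. By (F1) and $\mu(E\cup Z)=0$, (M3) holds.

Apply Proposition 1 with target $w-v\circ\pi$, a small $\beta>0$, and any $\Phi$ allowed there. By (F2), the image measure $\tilde\nu=\pi_*\nu$ satisfies $\tilde\nu(X)\lesssim(\operatorname{diam}X)^{\alpha-\beta}$. If $\alpha-\beta>\dim Z$, then $\tilde\nu(Z)=0$. By (F1) and Proposition 1(ii), $\tilde\nu$ is then carried by $E_w$. Thus $\dim E_w\ge\alpha-\beta$. Let $\beta\to0$.

**(b)** Put $g(r)=\log\big(h(r)/(r^\alpha\theta(r))\big)$. By (2), $g(r)\to\infty$. If $\mu(E)>0$, apply the mass distribution principle to $\mu$.

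Assume $\mu(E)=0$, fix $w$, and choose any $Q^0$. Again (M3) holds. By (14), for $Q\in\mathcal D_j$,
$$b(Q)\lesssim A^{-\gamma j}+\sum_{i\le j}A^{-\gamma(j-i)}\theta(A^{-i}).$$
Use Young's convolution inequality and the monotonicity of $\theta$. They show that the sum of $\varepsilon_j^2$ over the ancestors of a cube of $\mathcal D_n$ is at most $C_2V(r)$ whenever $r\le A^{-n}$. In particular $V$ is unbounded, since otherwise $S$ would be bounded in $L^2$, contrary to (M3).

Choose $r_0$ with $g\ge0$ on $(0,r_0]$, and set
$$\Phi(v)=\tfrac12\inf\{g(r):\ r\le r_0,\ C_2V(r)\ge v\}.$$
This function is nondecreasing, $\Phi(v)/v\to\infty$ by (2), and $\Phi(C_2V(r))\le g(r)/2$. Proposition 1 with target $w$, together with (F1), gives a probability $\tilde\nu=\pi_*\nu$ carried by $E_w$. By (F2), every set $X$ of small diameter $r$ satisfies
$$\tilde\nu(X)\lesssim e^{g(r)/2}\theta(r)r^\alpha=e^{-g(r)/2}h(r)=o(h(r)).$$
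So $E_w$ has non-$\sigma$-finite $\mathcal H^h$ measure. ∎

## 4. Cantor sets: proof of Theorem B

### 4.1. Reduction to a martingale

Let $\Omega=(\{0,1\}^d)^{\mathbb N}$, with uniform product measure $P$, shift $\sigma$, and filtration $\mathcal F_n$ generated by $\omega_1,\dots,\omega_n$. Define maps $\pi_j:\Omega\to[0,1]^d$ by
$$\pi_j\omega=(1-\lambda_{j+1})\omega_1+\lambda_{j+1}\pi_{j+1}\sigma\omega .$$
Define $\pi_*$ in the same way, with all ratios equal to $\lambda_*$. The map $\pi_0$ identifies $(\Omega,P)$ with $(K,\mu)$. Put
$$F_j(\omega)=\int_{\omega'_1\ne\omega_1}k(\pi_j\omega-\pi_j\omega')\,dP(\omega'),$$
and define $F$ in the same way from $\pi_*$.

Let $Q_N(x)$ be the cube of generation $N$ containing $x=\pi_0\omega$. By homogeneity,
$$I_N(x):=\int_{K\setminus Q_N(x)}k(x-y)\,d\mu(y)=\sum_{j<N}a_jF_j(\sigma^j\omega).$$
If $s_{N+1}<r\le s_N$, the domains of integration of $I_N(x)$ and $T_r\mu(x)$ differ by a set of measure $\lesssim2^{-dN}$ at distance $\gtrsim s_N$ from $x$. So
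$$|T_r\mu(x)-I_N(x)|\lesssim a_N.\tag{15}$$

The arguments of $k$ in $F_j$ and $F$ lie in the annulus $1-2\lambda\le|z|\le\sqrt d$, where $k$ is Lipschitz. Hence $F$ oscillates by $\lesssim2^{-i}$ on cylinders of length $i$. Also $\mathbb EF=0$, because $k$ is odd. Therefore
$$F=\sum_{i\ge1}\phi_i,\qquad\phi_i(\omega_1,\dots,\omega_i)=\mathbb E[F|\mathcal F_i]-\mathbb E[F|\mathcal F_{i-1}],\qquad\|\phi_i\|_\infty\lesssim2^{-i}.$$
For a left-infinite sequence $\zeta=(\dots,\zeta_{-1},\zeta_0)$ of symbols put
$$D(\zeta)=\sum_{i\ge1}\phi_i(\zeta_{1-i},\dots,\zeta_0).$$
**We define $H$ to be the real linear span of the values of $D$.** It does not depend on $(\lambda_n)$.

Set $\omega_n=0$ for $n\le0$, and let $D_n=D(\dots,\omega_{n-1},\omega_n)$. Each $\phi_i$ has mean zero in its last variable. So
$$M_N=\sum_{n=1}^Na_nD_n$$
is an $H$-valued martingale.

**Lemma 3.** $I_N-M_N$ converges uniformly to a continuous function $\Psi:\Omega\to\mathbb R^m$.

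*Proof.* The recursion gives $\|\pi_j-\pi_*\|_\infty\le\sqrt d\,(\lambda_{j+1}-\lambda_*)+\frac12\|\pi_{j+1}-\pi_*\|_\infty$. Hence
$$\|F_j-F\|_\infty\lesssim\sum_{i\ge1}2^{-i}(\lambda_{j+i}-\lambda_*).$$
Since $a_n/a_{n-1}=(\lambda_*/\lambda_n)^\alpha$, we have
$$\lambda_{j+i}-\lambda_*\lesssim1-a_{j+i}/a_{j+i-1}\le1-a_{j+i}/a_j .$$
Also $\sum_{j\ge0}(a_j-a_{j+i})\le i$. It follows that
$$\sum_ja_j\|F_j-F\|_\infty\lesssim\sum_ii2^{-i}<\infty .$$

It remains to treat $\sum_{j<N}a_jF\circ\sigma^j-M_N$. Put $\psi_{i,n}=\phi_i(\omega_{n-i+1},\dots,\omega_n)$. This difference is the sum over $i\ge1$ of
$$\sum_{n=i}^{N+i-1}(a_{n-i}-a_n)\psi_{i,n}+\sum_{n=N+1}^{N+i-1}a_n\psi_{i,n}-\sum_{n=1}^{i-1}a_n\psi_{i,n}.$$
This expression is $O(i2^{-i})$ uniformly in $N$. For fixed $i$ it converges uniformly as $N\to\infty$, because $a_n\downarrow0$. So the sum over $i$ converges uniformly. All the functions involved are continuous. ∎

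By (15) and Lemma 3, $E$ is exactly the set where $M_N$ converges, and there the principal value is $\Psi+\lim M_N$.

This proves part (a). If $H=\{0\}$, then $M_N=0$. If $\sum a_n^2<\infty$, then $M_N$ is bounded in $L^2$.

### 4.2. Variance in every direction

Assume now that $H\neq\{0\}$ and $\sum a_n^2=\infty$. By compactness of the unit sphere of $H$, there is $c_1>0$ such that for every unit $e\in H$ some $\zeta$ satisfies $|\langle D(\zeta),e\rangle|\ge2c_1$. Choose $L$ with $2\sum_{i>L}\|\phi_i\|_\infty\le c_1$.

Given $\mathcal F_N$, the next $L$ symbols agree with the last $L$ symbols of $\zeta$ with probability $2^{-dL}$. In that case $|\langle D_{N+L},e\rangle|\ge c_1$. By orthogonality of increments,
$$\mathbb E\big[\langle M_{N+L}-M_N,e\rangle^2\,\big|\,\mathcal F_N\big]\ge2^{-dL}c_1^2a_{N+L}^2\gtrsim a_N^2 .$$

Group the symbols in blocks of $L$. Put $S_n=M_{nL}$ and $\varepsilon_n=L\|D\|_\infty a_{nL}$. Then (M1) holds, and for some $\kappa\in(0,1]$,
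$$\mathbb E\big[\langle S_{n+1}-S_n,e\rangle^2\,\big|\,\mathcal F_{nL}\big]\ge\kappa\varepsilon_n^2\qquad(e\in H,\ |e|=1).\tag{16}$$
Orthogonality then gives (M2). The sequence $S_n$ converges exactly on $E$. Since $(a_n)$ is nonincreasing, for large $N$ we have
$$\sum_{j<\lfloor N/L\rfloor}\varepsilon_j^2\asymp V_N.\tag{17}$$

### 4.3. The upper bound

Fix a unit vector $e\in H$, a number $\delta>0$, and an index $l$ with $\varepsilon_l\le\delta$. For $n\ge l$ put
$$Y_n=\langle S_n-S_l,e\rangle,\qquad\Gamma_{l,n}=\{|Y_j|\le\delta\text{ for all }l\le j\le n\}.$$
Then $E\subset\bigcup_l\Gamma_l$, where $\Gamma_l=\bigcap_n\Gamma_{l,n}$.

Let $\varphi(y)=1-y^2/(8\delta^2)$, so that $\frac12\le\varphi\le1$ on $[-2\delta,2\delta]$. On $\Gamma_{l,n}$ we have $\varphi(Y_{n+1})\ge\frac12$, and (16) gives
$$\mathbb E[\varphi(Y_{n+1})|\mathcal F_{nL}]\le\varphi(Y_n)-\frac{\kappa\varepsilon_n^2}{8\delta^2}\le\varphi(Y_n)\exp\Big(-\frac{\kappa\varepsilon_n^2}{8\delta^2}\Big).$$
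Iterating this for $\mathbb E[1_{\Gamma_{l,n}}\varphi(Y_n)]$, we obtain
$$P(\Gamma_{l,n})\le2\exp\Big(-\frac\kappa{8\delta^2}\sum_{l\le j<n}\varepsilon_j^2\Big).$$
In particular $\mu(E)=0$, so (M3) holds. This is the direct argument asked for in [CDMV].

By (17), $\Gamma_l$ meets at most $C_{l,\delta}\,2^{dN}e^{-c_2V_N/\delta^2}$ cubes of generation $N$, where $c_2>0$ does not depend on $l$ or $\delta$. Each cube can be covered by boundedly many sets of diameter at most $s_N$.

If (3) fails, there is $C_3>0$ with $2^{dN}h(s_N)\le e^{C_3V_N}$ for infinitely many $N$. Choose $\delta$ with $c_2/\delta^2>C_3$. Then $\mathcal H^h(\Gamma_l)=0$ for every $l$ as above, and so $\mathcal H^h(E)=0$.

### 4.4. The lower bound

Assume (3), and put $g_N=\log(2^{dN}h(s_N))$. Let $C_4$ be the upper constant in (17). Choose $N_0$ so that (17) holds and $g_N\ge0$ for $N\ge N_0$. Apply Proposition 1 with
$$\Phi(v)=\tfrac12\inf\{g_N:\ N\ge N_0,\ C_4V_N\ge v\}.$$
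With target $0$ we obtain a probability $\nu$ carried by $E$. If $H=\mathbb R^m$, the target $w-\Psi$ gives a probability carried by $E_w$. In either case, every cube $Q$ of generation $N\ge N_0$ satisfies
$$\nu(Q)\lesssim2^{-dN}e^{g_N/2}=e^{-g_N/2}h(s_N).$$
A set of diameter $r\in[s_N,s_{N-1})$ meets boundedly many such cubes, so its $\nu$-measure is $o(h(r))$. This proves part (b).

For $h(r)=r^{\alpha-\beta}$ with $0<\beta<\alpha$, we have $2^{dn}h(s_n)\ge2^{\beta n}$, while $V_n=o(n)$. So (3) holds, and $\dim E\ge\alpha$ in case (b). In case (a), the same bound follows from $\mu(B(x,r))\lesssim r^\alpha$.

### 4.5. The classical kernels

For each symbol $u$ we have $D(\dots,u,u)=F(u,u,\dots)$. So $H$ contains the values of $F$ at the corners of the unit cube. At the corner $(1,\dots,1)$, $F$ is the integral of $k$ against a measure carried by the closed positive orthant. This measure is invariant under permutations of the coordinates.

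For the Riesz kernel this value is $c(1,\dots,1)$ with $c>0$. The other corners give all the vectors $c(\pm1,\dots,\pm1)$, so $H=\mathbb R^d$. The Cauchy kernel is the complex conjugate of the planar Riesz kernel with $\alpha=1$.

For $z=x+iy$,
$$\frac{z+\bar z}{z^2}=\frac{2x(x^2-y^2)-4ix^2y}{|z|^4}.$$
At the corner $(1,1)$ the imaginary part of $F$ is negative. Symmetrizing in $x$ and $y$ turns the real part of the integrand into $(x-y)^2(x+y)/|z|^4$, so the real part of $F$ is positive. The corner $(1,0)$ gives the conjugate value. These two numbers span $\mathbb C$ over $\mathbb R$. This proves part (c). ∎

## 5. Two examples

In both examples, $\mu_0$ is a planar Cantor measure with $\alpha=1$, $\lambda_1=1/4$, $a_n\to0$ and $\sum a_n^2=\infty$.

**Example 1.** *There is an $\mathbb R^2$-valued standard kernel for which $\mu_0$ has $E=\emptyset$.*

Let $\chi(R)=1$ if $R$ is a right child of its parent, and $\chi(R)=-1$ if it is a left child. Define vectors $Z_Q$ recursively, starting with $0$ at the unit square. For $Q$ of generation $n$, choose a unit vector $v_Q\perp Z_Q$, and put $Z_R=Z_Q+a_n\chi(R)v_Q$ for each child $R$.

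If $x\in R$ and $y\in R'$ lie in different children of $Q$, set
$$k(x,y)=s_n^{-1}\big(\chi(R)-\chi(R')\big)v_Q .$$
This kernel is standard, because $k(x,y)\ne k(x',y)$ forces $|x-x'|\gtrsim|x-y|$. Its integral over $K\setminus Q_N(x)$ is $Z_{Q_N(x)}$, and $|Z_{Q_N(x)}|^2=V_{N-1}\to\infty$. Estimate (15) uses only the size of the kernel, so $E=\emptyset$.

**Example 2.** *There is a planar measure with linear growth and zero density $\mu$-a.e. whose Cauchy integral has $E=\emptyset$.*

The martingale of Section 4 for $\mu_0$ has bounded increments and diverges a.e., so it is unbounded a.e. Hence $\sup_r|T_r\mu_0|=\infty$ $\mu_0$-a.e.

We build squares $Q$ of side $\ell(Q)$ and mass $m(Q)\le\ell(Q)$ in stages. Stage 1 is the unit square with mass 1. Given a square $Q$ of stage $j$, let $\mu_Q$ be the copy of $\mu_0$ in $Q$ with mass $m(Q)$. Call a generation-$N$ square $R$ of this copy *good* if $|T_r\mu_Q(x')|>j$ for some $x'\in R$ and some $r\ge\ell(R)$.

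Take $N$ so large that $a_N\le2^{-j}$ and all but a proportion $2^{-j}$ of these squares are good. Give each of them mass $4^{-N}m(Q)$. Keep the good squares, and shrink each of the others concentrically until its side equals its mass. These are the squares of stage $j+1$. Let $\mu$ be the limit measure.

Every square used, including those of intermediate generations, has mass at most its side. It also lies at distance $\gtrsim$ its side from the rest of the support. Masses of consecutive nested squares differ by a factor of at most 4. So $\mu$ has linear growth, and its density vanishes wherever $m/\ell\to0$ along the nested squares. This holds at every point that lies in only finitely many shrunken squares. By the Borel–Cantelli lemma, it holds $\mu$-a.e.

Let $x\in W$ lie in a good square $R$ arising from $Q$ at stage $j$, with $x'$ and $r$ as above. The measures $\mu|_Q$ and $\mu_Q$ have uniform linear growth, and they give equal mass to each generation-$N$ square. The kernel estimates therefore give
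$$T_r\mu(x)-T_{2\ell(Q)}\mu(x)=T_r\mu_Q(x')+O(1).$$
If this happens for infinitely many $j$, then $T_r\mu(x)$ is unbounded.

Otherwise $x$ lies in a shrunken square $Q$ at every late stage, and the shrinking factors tend to 0. At late stages, the annulus $0.4\,\ell(Q)<|y-x|\le2\ell(Q)$ then meets $W$ exactly in the three corner squares of $Q$ that do not contain $x$. On those squares, $x-y$ has component $\gtrsim\ell(Q)$ in one fixed diagonal direction. Since $m(Q)=\ell(Q)$, we get $|T_{0.4\ell(Q)}\mu(x)-T_{2\ell(Q)}\mu(x)|\gtrsim1$.

In both cases $x\notin E$.

## References

[AT] J. Azzam, X. Tolsa, *Characterization of $n$-rectifiability in terms of Jones' square function: Part II*, Geom. Funct. Anal. 25 (2015); arXiv:1501.01572.

[CDMV] J. Cufí, J. J. Donaire, P. Mattila, J. Verdera, *Existence of principal values of some singular integrals on Cantor sets, and Hausdorff dimension*, Pacific J. Math. 326 (2023), 285–300.

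[CMT] J. M. Conde-Alonso, M. Mourgoglou, X. Tolsa, *Failure of $L^2$ boundedness of gradients of single layer potentials for measures with zero low density*, arXiv:1801.08453.

[CPV] J. Cufí, A. C. Ponce, J. Verdera, *The precise representative for the gradient of the Riesz potential of a finite measure*, J. London Math. Soc. 106 (2022); arXiv:2006.11046.

[DLN] J. J. Donaire, J. G. Llorente, A. Nicolau, *Differentiability of functions in the Zygmund class*, arXiv:1012.3545.

[DM] G. David, P. Mattila, *Removable sets for Lipschitz harmonic functions in the plane*, Rev. Mat. Iberoamericana 16 (2000), 137–215.

[G] M. I. Gordin, *The central limit theorem for stationary processes*, Dokl. Akad. Nauk SSSR 188 (1969).

[H] G. J. Hungerford, *Boundaries of smooth sets and singular sets of Blaschke products in the little Bloch class*, thesis, Caltech, 1988.

[JM] B. Jaye, T. Merchán, *On the problem of existence in principal value of a Calderón–Zygmund operator on a space of non-homogeneous type*, arXiv:1810.13299.

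[KS] S. Kakaroumpas, O. Soler i Gibert, *Preimages under linear combinations of iterates of finite Blaschke products*, arXiv:2311.02717.

[M] N. G. Makarov, *Probability methods in the theory of conformal mappings*, Leningrad Math. J. 1 (1990).

[MPV] M. Melnikov, A. Poltoratski, A. Volberg, *Uniqueness theorems for Cauchy integrals*, Publ. Mat. 52 (2008).

[MV] P. Mattila, J. Verdera, *Convergence of singular integrals with general measures*, J. Eur. Math. Soc. 11 (2009); arXiv:0711.1291.
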